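\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\crit}{\mathcal{C}}
\newcommand{\Lam}{\mathbb{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Critical sets and discontinuous coefficients]{Critical set estimates for solutions to elliptic equations with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

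\begin{document}

\begin{abstract}
A doubling solution of a divergence form elliptic equation with Dini continuous coefficients has a critical set of locally finite $(n-2)$-dimensional Minkowski content. We show that continuity is not needed. It is enough that, around each point, the coefficients are Dini close to a merely measurable function of one variable. This includes transmission problems and layered composites, with bounds independent of the distance between the interfaces. For coefficients depending on one variable, and for scalar conductivities that jump across a smooth interface, the doubling hypothesis can be dropped. The estimate fails for coefficients measurable in two variables. Blow-ups need not be homogeneous or unique in this setting. The proof uses the covering by cones of Engelstein, Jeznach and Sire, with cones that depend only on Cauchy data.
\end{abstract}

\maketitle
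\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The critical points of a non-constant harmonic function in $\R^n$ form an analytic set of dimension at most $n-2$. A long line of work asks how much of this survives for solutions of
\begin{equation}\label{eqn:main}
-\divv(A\nabla u)=0
\end{equation}
when the symmetric matrix $A$ is rough and satisfies
\begin{equation}\label{eqn:ell}
\lambda I\le A\le\lambda^{-1}I.
\end{equation}
Local finiteness of the $(n-2)$-dimensional measure was first proved for smooth coefficients \cite{HHL98,HHHN99}. The quantitative stratification of Cheeger, Naber and Valtorta \cite{CNV15} then made it possible to lower the regularity. The critical set is now known to have locally finite $(n-2)$-dimensional Minkowski content when:
\begin{enumerate}[(i)]
\item $A$ is Lipschitz \cite{NV17};
\item $A$ is H\"older continuous and $u$ is doubling \cite{HJ23};
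\item $A$ is Dini continuous and $u$ is doubling \cite{JW26}.
\end{enumerate}
Some hypothesis on $u$ is needed in (ii) and (iii), because unique continuation fails below Lipschitz regularity \cite{Mil74}. There are versions of these estimates at the boundary \cite{KZ22,KZ24,JW26}, in periodic homogenization \cite{LS24}, and for weights which are singular along a set of high co-dimension \cite{EJS25}. For harmonic functions, see \cite{SZ26,Sharp26} for the recent progress on the dependence on the doubling index.

Jiang and Wang \cite{JW26} ask what regularity of $A$ such estimates require. They point out that a Dini-type condition is the weakest known to give $u\in C^1$. This leaves out the equations of composite media, whose coefficients jump. Gradient bounds for those equations are classical \cite{CKV86,LV00,LN03,Don12}, and in the plane their critical points can be studied with quasiconformal maps \cite{AM94}. For $n\ge3$ and non-analytic data, we know of no measure estimate for the critical set across a prescribed interface, even for a piecewise Lipschitz scalar conductivity. (The jump in \cite{KLS19} is of a different kind, since it occurs on the nodal set of the solution.)

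In this article we prove such an estimate, and we assume no regularity at all in one direction. We need three notions. First, a \emph{laminate} is a measurable matrix field which depends only on $X\cdot e$, for some unit vector $e$. Let $\omega$ be non-decreasing with $\int_0^1\omega(r)\,dr/r<\infty$. We say that $A$ is \emph{$\omega$-laminar} in $B_4$ if for every $X\in B_4$ there is a laminate $L_X$ satisfying \eqref{eqn:ell} such that
\begin{equation}\label{eqn:laminar}
\fint_{B_r(X)}|A-L_X|^2\le\omega(r)^2\qquad\text{whenever } r\le1,\ B_r(X)\subset B_4.
\end{equation}
The direction of $L_X$ may depend on $X$ in any way. Dini continuous matrices are laminar. So are matrices $A(x,t)$ which are Dini continuous in $x\in\R^{n-1}$, uniformly in $t\in\R$, and only measurable in $t$.

Second, solutions need not be $C^1$, so we define the critical and nodal sets by
\[
\crit(u):=\{X:\ u(Y)-u(X)=o(|Y-X|)\text{ as }Y\to X\},\qquad Z(u):=\{u=0\}.
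\]
Third, we measure growth by the mean oscillation
\[
\norm{u}_{X,r}:=\inf_{c\in\R}\Big(\fint_{B_r(X)}|u-c|^2\Big)^{1/2}.
\]

\begin{thm}[Main result]\label{thm:main}
Let $n\ge3$ and suppose:
\begin{enumerate}[(i)]
\item $A$ satisfies \eqref{eqn:ell} and is $\omega$-laminar in $B_4$;
\item $u$ solves \eqref{eqn:main} in $B_4$, is not constant in $B_2$, and
\begin{equation}\label{eqn:doubling}
\norm{u}_{X,2r}\le\Lambda\norm{u}_{X,r}\qquad\text{for all } X\in B_2,\ 0<r\le1.
\end{equation}
\end{enumerate}
Then there is $C=C(n,\lambda,\omega,\Lambda)$ such that, for $0<s<1$,
\[
|B_s(\crit(u)\cap B_1)|\le Cs^2,\qquad |B_s(Z(u)\cap B_1)|\le Cs.
\]
In particular $\HD^{n-2}(\crit(u)\cap B_1)+\HD^{n-1}(Z(u)\cap B_1)\le C$. Moreover, $\crit(u)\cap B_1$ is countably $(n-2)$-rectifiable.
\end{thm}

Hypothesis \eqref{eqn:doubling} follows from the doubling conditions used for critical sets in \cite{HJ23,JW26}. It can be weakened, and in two basic cases it can be removed. Say that $u$ has \emph{finite order} at $X$ if, for some $m$, the quantity $r^{-m}\norm{u}_{X,r}$ is unbounded as $r\to0$.

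\begin{thm}\label{thm:uncond}
Let $n\ge3$, let $A$ satisfy \eqref{eqn:ell}, and let $u$ be a non-constant solution of \eqref{eqn:main} in $B_4$.
\begin{enumerate}[(a)]
\item If $A$ is $\omega$-laminar and $u$ has finite order at $X_0$, then the conclusions of Theorem \ref{thm:main} hold in some ball about $X_0$, with a constant depending on $u$.
\item If $A$ is a laminate and $\norm{u}_{0,4}\le\Lambda\norm{u}_{0,1}<\infty$, then the conclusions of Theorem \ref{thm:main} hold with $C=C(n,\lambda,\Lambda)$.
\item If $A=\sigma I$, where $\sigma$ is Lipschitz on each side of a $C^3$ hypersurface, then $\crit(u)$ is countably $(n-2)$-rectifiable and has locally finite $(n-2)$-dimensional Minkowski content.
\end{enumerate}
\end{thm}

The constant in (b) does not depend on the number, thickness or arrangement of the layers. Theorem \ref{thm:main} also applies to the layered composites of Li, Vogelius and Nirenberg \cite{LV00,LN03}, and its constant does not deteriorate when interfaces touch. The examples in Section \ref{sec:examples} show that the dimension $n-2$ is attained, and that measurability in two variables destroys the estimate.

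The results have two limitations. Our constants come from compactness, whereas those of \cite{NV17,HJ23,JW26} are explicit in $\Lambda$. Also, we do not prove strong unique continuation for anisotropic jumps across a curved interface, so finite order remains a hypothesis there.

\subsection{Technical comparison to prior work}
The proofs in \cite{CNV15,NV17,HJ23,JW26} compare $u$ with a homogeneous harmonic polynomial at most scales. They then use that homogeneity about two points implies invariance along the line through them. For a laminate, zooming in brings no simplification. The rescaled coefficients may oscillate forever, and there may be no homogeneous blow-up.

Our starting point is the idea of Engelstein, Jeznach and Sire \cite{EJS25} of using cones where one would usually use planes. They show that, near a point where the frequency is pinched, the whole singular set stays away from a cone around some $2$-plane. The balls of a natural cover then have projections of bounded overlap, and this gives the sharp packing estimate; see Corollary 5.8 and Lemma 5.10 there. This argument is useful here because it does not need the solution to have any symmetry.

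In \cite{EJS25} the cone comes from the homogeneous blow-up, through a volume bound from real algebraic geometry. We have neither homogeneity nor algebraic structure. What stays fixed from scale to scale is the \emph{Cauchy datum} of the model solution on the layer through the base point. We therefore need a cone which depends on the datum alone and works for all laminates at once. We find one when the datum is close to that of a two-dimensional solution (Proposition \ref{prop:cone}). For every other datum, the points of top order form an $\HD^{n-2}$-null set (Proposition \ref{prop:thin}). Covering such a set gains a fixed factor at each step, as with the bad balls of \cite{NV17b}. This alternative is the main new ingredient.

The remaining tools are adaptations of familiar ones. The parametrization of laminates is that of Murat and Tartar \cite{Tar09}, and their regularity theory goes back to \cite{CKV86}. Lemma \ref{lem:mono} is a three-annulus lemma in the spirit of \cite{Sim83}. Lemma \ref{lem:sum} is a Campanato iteration, as in \cite{AL87,LN03}. Quantitative uniqueness of tangent maps, whose analogue here is Lemma \ref{lem:unique}, is central to \cite{NV17,HJ23,LS24,JW26}.

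\subsection{Outline of the argument and the paper}
After the examples of Section \ref{sec:examples}, we study polynomial solutions for laminates in Section \ref{sec:model} and prove the alternative above. In Section \ref{sec:var} we define an integer-valued frequency, show that it is monotone, and approximate $u$ by polynomial solutions with summable errors. In Section \ref{sec:pinch} we show that one Cauchy datum describes $u$ for as long as the frequency is constant, and we deduce the cone condition. Section \ref{sec:covering} contains the covering argument and the proofs of the theorems. The appendices contain the regularity and unique continuation facts that we use.

\subsection*{Notation and weak solutions}
Points are written $X=(x,t)\in\R^{n-1}\times\R$. The set $B_s(E)$ is the $s$-neighborhood of $E$, and $|E|$ is its Lebesgue measure. Solutions are weak solutions in $W^{1,2}_{\mathrm{loc}}$, and they are locally H\"older continuous by the De Giorgi--Nash theorem. We often use that
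\[
\norm{f}_{Y,\rho}\le(r/\rho)^{n/2}\norm{f}_{X,r}\qquad\text{when } B_\rho(Y)\subset B_r(X).
\]

\section{Examples of laminar coefficients and their solutions}\label{sec:examples}

\subsection*{Blow-ups need not be homogeneous}
For $A=\operatorname{diag}(a(t),1,\dots,1)$, the function
\[
u=x_1^2-2\int_0^t(t-\tau)a(\tau)\,d\tau
\]
is a solution. If $a=2+\sin\log|t|$, its blow-ups at the origin are multiples of the corresponding solutions for $2+\sin(c+\log|t|)$, $c\in\R$. They are neither unique nor homogeneous. However, their Cauchy data on $\{t=0\}$ are all proportional.

\subsection*{Critical sets can be rough Lipschitz graphs}
Let $f:\R\to\R$ be Lipschitz. Pulling back the Laplacian by the shear $x_1\mapsto x_1-f(t)$ gives a laminate, and $u=(x_1-f(t))x_2$ is a solution. Its critical set is $\{x_1=f(t),\ x_2=0\}$. This set has dimension $n-2$ and need not be $C^1$ near any point.

\subsection*{Two measurable directions are too many}
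Take infinitely many disjoint discs $B_{\rho_j}(z_j)$ in $\{|z|<1/2\}\subset\mathbb C$. Let $f(z)=z_j+(z-z_j)|z-z_j|/\rho_j$ in the $j$-th disc, and let $f(z)=z$ elsewhere. Then $f$ is quasiconformal, so $u=\operatorname{Re}f$ solves a uniformly elliptic equation with matrix $(\det Df)(Df^TDf)^{-1}$. By quasisymmetry, $u$ satisfies \eqref{eqn:doubling}. Every $z_j$ is a critical point. After adding $n-2$ dummy variables we get $\HD^{n-2}(\crit(u)\cap B_1)=\infty$.

\subsection*{Layered composites}
The following observation is due to \cite{LV00,LN03}. Let $f_1\le\dots\le f_K$ be functions in $C^{1,\gamma}(\R^{n-1})$. Suppose that, on each region into which their graphs cut $\R^n$, the matrix $A$ agrees with some $A_i\in C^\gamma(\R^n)$ satisfying \eqref{eqn:ell}. We claim that $A$ is $\omega$-laminar with $\omega(r)=Cr^{\gamma/(2+2\gamma)}$, where $C$ does not depend on the distances between the graphs.

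Given $X=(x_0,t_0)$, let $i_0$ minimize $|f_i(x_0)-t_0|$. Define $L_X$ by replacing each $A_i$ with $A_i(X)$, and each $f_i$ with
\[
\bar f_i(x)=f_i(x_0)+\nabla f_{i_0}(x_0)\cdot(x-x_0).
\]
If the graph of $f_i$ or of $\bar f_i$ meets $B_r(X)$, then $|f_i-f_{i_0}|(x_0)\le Cr$. Since $f_i-f_{i_0}$ does not change sign, this forces $|\nabla(f_i-f_{i_0})(x_0)|\le Cr^{\gamma/(1+\gamma)}$. Hence $|f_i-\bar f_i|\le Cr^{1+\gamma/(1+\gamma)}$ for $|x-x_0|<r$, and the claim follows.

\section{Polynomial solutions to laminate equations}\label{sec:model}

In this section all laminates depend on $t$. We fix an integer $M\ge2$, and constants depend only on $n,\lambda,M$.

\subsection{Construction of polynomial solutions and their properties}
Let $\mathcal Z$ be the compact convex set of triples $z=(\alpha,\beta,S)$, where $\lambda\le\alpha\le\lambda^{-1}$, the vector $\beta\in\R^{n-1}$ has $|\beta|\le\lambda^{-2}$, and $S$ is a symmetric $(n-1)\times(n-1)$ matrix satisfying \eqref{eqn:ell}. Each $z\in\mathcal Z$ defines a symmetric matrix $L$ through the quadratic form
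\[
(\xi,\tau)\mapsto S\xi\cdot\xi+\alpha^{-1}(\tau+\beta\cdot\xi)^2.
\]
These matrices are uniformly elliptic. Completing the square shows that every matrix satisfying \eqref{eqn:ell} is among them.

Let $\Lam$ be the set of laminates given by measurable maps $z:\R\to\mathcal Z$, with the weak-$*$ topology on $z$. It is compact and metrizable, and it is invariant under translations and dilations of $t$.

For $L\in\Lam$, the \emph{flux} of a function $w$ is $v=\alpha^{-1}(\partial_tw+\beta\cdot\nabla_xw)$. Since $L\nabla w=(S\nabla_xw+\beta v,\ v)$, the equation $\divv(L\nabla w)=0$ is equivalent to
\begin{equation}\label{eqn:system}
\begin{gathered}
\partial_t(w,v)=T_{z(t)}(w,v),\\
T_z(p,q):=(\alpha q-\beta\cdot\nabla_xp,\ -S:\nabla_x^2p-\beta\cdot\nabla_xq).
\end{gathered}
\end{equation}
Note that $T_z$ is linear in $z$.

Let $\D_m$ be the space of pairs $\ba=(p,q)$ of homogeneous polynomials on $\R^{n-1}$, of degrees $m$ and $m-1$ respectively, with $q=0$ when $m=0$. We fix a norm on each $\D_m$, and we write $\D_{\le M}=\D_1\oplus\dots\oplus\D_M$. The operator $T_z$ maps $\D_m$ to $\D_{m-1}$ and kills $\D_0$. So for $\ba\in\D_{\le M}$, the solution of \eqref{eqn:system} with datum $\ba$ at $t=0$ is the finite sum
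\begin{equation}\label{eqn:series}
\ba(t)=\ba+\int_0^tT_{z(t_1)}\ba\,dt_1+\int_0^t\!\!\int_0^{t_1}T_{z(t_1)}T_{z(t_2)}\ba\,dt_2\,dt_1+\cdots.
\end{equation}
Its first component $P_\ba(x,t)$ is a locally Lipschitz solution of $\divv(L\nabla P_\ba)=0$ with $P_\ba(0)=0$. We call it a \emph{polynomial solution}, although it is a polynomial only in $x$. By induction on the terms of \eqref{eqn:series}, $\ba(t)$ is jointly continuous in $(L,\ba,t)$.

\begin{lemma}\label{lem:norms}
If $L\in\Lam$, $\ba=\sum_{j=1}^M\ba_j$ with $\ba_j\in\D_j$, and $r>0$, then
\[
\norm{P_\ba}_{0,r}\simeq\sum_{j=1}^Mr^j|\ba_j|,\qquad r\norm{\nabla P_\ba}_{L^\infty(B_r)}\le C\norm{P_\ba}_{0,r}.
\]
\end{lemma}

\begin{proof}
The function $P_\ba(r\,\cdot)$ is the polynomial solution for $L(r\,\cdot)$ with datum $\sum r^j\ba_j$, so we may take $r=1$. The upper bounds for $\norm{P_\ba}_{0,1}$ and $|\nabla P_\ba|$ in terms of $|\ba|$ follow from \eqref{eqn:series}. If $P_\ba$ is constant in $B_1$, then its flux, which is continuous, vanishes there, and so $\ba=0$. The lower bound now follows from continuity and the compactness of $\Lam$.
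\end{proof}

Polynomial solutions play the role of Taylor polynomials. The next lemma is proved in Appendix \ref{app:reg}.

\begin{lemma}\label{lem:taylor}
If $L\in\Lam$ and $\divv(L\nabla w)=0$ in $B_1$, then there is $\ba\in\D_{\le M}$ with $|\ba|\le C\norm{w}_{0,1}$ and
\[
\norm{w-P_\ba}_{0,r}\le Cr^{M+1}\norm{w}_{0,1},\qquad 0<r\le1.
\]
The same holds with $M=1$.
\end{lemma}

We also need to re-expand a polynomial solution at another point. For $\ba\in\D_m$ and $Y=(y,t)$, write
\[
\ba(t)(y+\cdot)=\sum_{j=0}^m\bb_j(Y),\qquad\bb_j(Y)\in\D_j.
\]
These are the Cauchy data of $P_\ba$ at $Y$, and they are continuous in $(L,\ba,Y)$. The term $\bb_1(Y)$ records $\nabla_xP_\ba(Y)$ and the flux at $Y$. Lemma \ref{lem:norms}, applied to a translate of $L$, gives
\begin{equation}\label{eqn:blower}
\norm{P_\ba}_{Y,r}\ge c\,r^j|\bb_j(Y)|,\qquad1\le j\le m.
\end{equation}
Collecting the terms of \eqref{eqn:series} that lie in $\D_{m-1}$ gives
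\begin{equation}\label{eqn:bm}
\bb_{m-1}(Y)=y\cdot\nabla\ba+\int_0^tT_{z(\tau)}\ba\,d\tau.
\end{equation}
Finally, replacing $L$ by $L(r\,\cdot)$ has the effect
\begin{equation}\label{eqn:scale}
P_\ba(Y)\mapsto r^{-m}P_\ba(rY),\qquad\bb_j(Y)\mapsto r^{j-m}\bb_j(rY).
\end{equation}

\subsection{Critical and nodal sets of polynomial solutions}
We begin with solutions of two variables.

\begin{lemma}\label{lem:2d}
Let $m\ge2$, and suppose that $\ba\in\D_m\setminus\{0\}$ depends only on $x_1$. Then for every $L\in\Lam$ we have $\bb_1(Y)\ne0$ unless $y_1=t=0$.
\end{lemma}

\begin{proof}
The function $P_\ba$ and its flux $v$ depend only on $(x_1,t)$. Put $g_1=\partial_1P_\ba$ and $g_2=v$. By \eqref{eqn:system},
\begin{equation}\label{eqn:CR}
\partial_tg_1=\alpha\,\partial_1g_2-\beta_1\partial_1g_1,\qquad
\partial_tg_2=-S_{11}\partial_1g_1-\beta_1\partial_1g_2.
\end{equation}
We must show that $g=g_1-ig_2$, as a function of $x_1+it$, vanishes only at $0$. Its initial value is $g(x_1,0)=cx_1^{m-1}$ with $c\in\mathbb C\setminus\{0\}$.

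For any complex polynomial $g_0$ of degree $m-1$, the system \eqref{eqn:CR} has a solution $G=G_1-iG_2$ with $G(\cdot,0)=g_0$. It is a polynomial in $x_1$ whose leading term does not depend on $t$, and it depends continuously on $g_0$. Its Jacobian is
\[
S_{11}(\partial_1G_1)^2+\alpha(\partial_1G_2)^2\ge c'|DG|^2,
\]
so $G$ is a non-constant quasiregular map. By the Stoilow factorization theorem \cite[Section 5.5]{AIM09}, $G$ is a holomorphic function composed with an orientation preserving homeomorphism. Hence its zeros are isolated and have positive index.

Take $g_0=c(x_1+i\varepsilon)^{m-1}$ with $\varepsilon>0$, and choose $t_1>0$ such that $G(\cdot,t_1)$ has no real zero. All but countably many $t_1$ qualify. Follow the boundary of $[-\rho,\rho]\times[0,t_1]$ counterclockwise and let $\rho\to\infty$. In the limit, the argument of $G$ changes by $-(m-1)\pi$ along the bottom, by at most $(m-1)\pi$ along the top, and by $0$ along the sides. The winding number is therefore not positive, and so $G$ has no zero in $\{t>0\}$.

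As $\varepsilon\to0$ we have $G\to g$ locally uniformly. A zero of $g$ in $\{t>0\}$ has positive index and would persist for small $\varepsilon$. So there is none. The half-plane $\{t<0\}$ is handled in the same way with $g_0=c(x_1-i\varepsilon)^{m-1}$.
\end{proof}

\begin{defn}\label{defn:planar}
Let $m\ge2$. A datum $\ba\in\D_m\setminus\{0\}$ is \emph{planar} if, for some $z\in\mathcal Z$, the linear map
\[
\Phi_z:\R^n\to\D_{m-1},\qquad\Phi_z(\xi,\tau)=\xi\cdot\nabla\ba+\tau T_z\ba,
\]
has rank at most $2$. We denote by $\mathcal K_m$ the compact set of planar data of norm one. We also set $V(\ba)=\{\xi\in\R^{n-1}:\xi\cdot\nabla\ba=0\}$.
\end{defn}

In other words, $\ba$ is planar if it is the Cauchy datum of a function of two variables which solves some constant coefficient equation. The next two propositions treat planar and non-planar data in turn. The important point in the first is that the plane does not depend on the laminate.

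\begin{prop}[Cones]\label{prop:cone}
There is $c_0>0$ with the following properties. Let $\ba\in\D_m$ with $|\ba|=1$ and $1\le m\le M$.
\begin{enumerate}[(a)]
\item If $m\ge2$ and $\dist(\ba,\mathcal K_m)<c_0$, there is a $2$-plane $W$ such that, for all $L\in\Lam$,
\[
|\bb_1(Y)|\ge c_0|Y|^{m-1}\qquad\text{whenever }\dist(Y,W)\le c_0|Y|.
\]
\item There is always a line $W$ such that, for all $L\in\Lam$,
\[
|P_\ba(Y)|\ge c_0|Y|^m\qquad\text{whenever }\dist(Y,W)\le c_0|Y|.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) First let $\ba=(p,q)\in\mathcal K_m$. We find $W$ such that $\bb_1\ne0$ on $W\setminus\{0\}$ for every $L$. Let $z$ be as in Definition \ref{defn:planar}. Since $\dim\ker\Phi_z\ge n-2$, we have $\dim V(\ba)\ge n-3$.

If $\dim V(\ba)\ge n-2$, then after a rotation of $\R^{n-1}$ the datum depends only on $x_1$. By Lemma \ref{lem:2d} we can take $W=\operatorname{span}(e_1,e_n)$.

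Otherwise $\dim V(\ba)=n-3$, and $\ker\Phi_z$ contains a vector $(\xi,1)$. With $\zeta=\beta-\xi$, the two components of $\Phi_z(\xi,1)=0$ read
\[
q=\alpha^{-1}\zeta\cdot\nabla p,\qquad S:\nabla^2p+\zeta\cdot\nabla q=0.
\]
Hence $p\ne0$ and $(S+\alpha^{-1}\zeta\otimes\zeta):\nabla^2p=0$. Let $W$ be the orthogonal complement of $V(\ba)$ in $\R^{n-1}\times\{0\}$. Then $p$ is a homogeneous polynomial on the $2$-plane $W$, and it is harmonic after a linear change of variables. So $\nabla p\ne0$ on $W\setminus\{0\}$. On $\{t=0\}$ we have $\nabla_xP_\ba=\nabla p$ for every $L$, so this $W$ works.

By continuity and the compactness of $\Lam$, there is $c>0$ such that $|\bb_1(Y)|\ge c$ for all $L\in\Lam$, all data within distance $c$ of $\ba$, and all unit vectors $Y$ within distance $c$ of $W$. Cover $\mathcal K_m$ by finitely many of the balls $B_{c/2}(\ba)$, and let $c_0$ be the least of their radii. This proves (a) for $|Y|=1$, and \eqref{eqn:scale} gives the general case.

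(b) By the same compactness argument, it suffices to find for each $\ba=(p,q)$ a vector $Y$ with $P_\ba(\pm Y)\ne0$ for all $L$. If $p\ne0$, take $Y=(y,0)$ with $p(y)\ne0$. If $p=0$, choose $y$ with $q(y)\ne0$. By \eqref{eqn:series},
\[
P_\ba(\pm y,t)=q(\pm y)\int_0^t\alpha+O(t^2)
\]
uniformly in $L$. So $Y=(y,t)$ works for a small $t>0$.
\end{proof}

Given this $c_0$, we call $\ba\in\D_m\setminus\{0\}$, $m\ge2$, \emph{almost planar} if $\dist(\ba/|\ba|,\mathcal K_m)<c_0$.

\begin{prop}[Thin sets]\label{prop:thin}
There is $\kappa_0>0$ with the following property. Let $L\in\Lam$ and $2\le m\le M$, and suppose that $\ba\in\D_m$ has norm one and is not almost planar. Then
\[
\{Y\in\overline{B_1}:|\bb_{m-1}(Y)|\le\kappa_0\}
\]
can be covered by finitely many balls with radii $\rho_i\ge\kappa_0$ and $\sum\rho_i^{n-2}\le2^{1-n}$.
\end{prop}

\begin{proof}
We first show that $\Sigma=\{\bb_{m-1}=0\}$ is $\HD^{n-2}$-null. Note that $0\in\Sigma$. Let $Y=(y,t)$ and $Y'=(y',t')$ belong to $\Sigma$. Let $\bar z$ be the average of $z$ between $t$ and $t'$, or any element of $\mathcal Z$ if $t=t'$. By convexity $\bar z\in\mathcal Z$. Since $T_z$ is linear in $z$, \eqref{eqn:bm} gives
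\begin{equation}\label{eqn:split}
\Phi_{\bar z}(Y'-Y)=0.
\end{equation}
As $\ba$ is not planar, $\dim\ker\Phi_{\bar z}\le n-3$.

If $\Sigma\subset\{t=0\}$, then $\Sigma=V(\ba)\times\{0\}$ has dimension at most $n-3$. Otherwise some $\ker\Phi_{\bar z}$ contains both $V(\ba)\times\{0\}$ and a vector outside $\{t=0\}$, so that $\dim V(\ba)\le n-4$. Moreover, \eqref{eqn:split} gives
\[
\dist(y'-y,V(\ba))\le C(\ba)|t'-t|\qquad\text{for all }Y,Y'\in\Sigma.
\]
Thus $\Sigma$ is a Lipschitz graph over a subset of $V(\ba)\times\R$, and again it has dimension at most $n-3$.

We can therefore cover the compact set $\Sigma\cap\overline{B_1}$ by finitely many open balls with $\sum\rho_i^{n-2}\le2^{1-n}$. On the rest of $\overline{B_1}$, the function $|\bb_{m-1}|$ has a positive lower bound. By continuity, half of that bound holds for all pairs near $(L,\ba)$. The admissible pairs $(L,\ba)$ form a compact set, so finitely many such covers suffice, and the proposition follows.
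\end{proof}

\section{Solutions to equations with laminar coefficients}\label{sec:var}

From now on $A$ is $\omega$-laminar. For each $X$ we fix an isometry $O_X$ of $\R^n$ which takes $X$ to $0$ and turns $L_X$ into an element of $\Lam$. We write $P^X_\ba=P_\ba\circ O_X$ and $\bb_j^X=\bb_j\circ O_X$, where the right-hand sides are formed with that laminate.

\subsection{Monotonicity of the frequency}

\begin{lemma}\label{lem:approx}
There is $\gamma=\gamma(n,\lambda)>0$ such that the following holds. Let $m\ge1$ and $r\le1$, and let $w$ solve \eqref{eqn:main} in $B_r(X)\subset B_4$. Then there is $\ba\in\D_{\le m}$ such that $\norm{P^X_\ba}_{X,r}\le C\norm{w}_{X,r}$ and
\[
\norm{w-P^X_\ba}_{X,\theta r}\le C\big(\theta^{m+1}+\theta^{-n/2}\omega(r)^\gamma\big)\norm{w}_{X,r},\qquad0<\theta\le\tfrac12,
\]
where $C=C(n,\lambda,m)$.
\end{lemma}

\begin{proof}
Rescale so that $B_r(X)=B_1$ and $\norm{w}_{0,1}=1$. Let $\tilde w$ solve $\divv(L_X\nabla\tilde w)=0$ in $B_{1/2}$, with the same boundary values as $w$. By Meyers' theorem \cite{Mey63} and Caccioppoli's inequality, $\norm{\nabla w}_{L^p(B_{1/2})}\le C$ for some $p=p(n,\lambda)>2$. The energy estimate, H\"older's inequality and \eqref{eqn:laminar} then give
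\[
\norm{\nabla(w-\tilde w)}_{L^2(B_{1/2})}\le C\norm{(A-L_X)\nabla w}_{L^2(B_{1/2})}\le C\omega(r)^\gamma,
\]
with $\gamma=1-2/p$. Now use Poincar\'e's inequality, and apply Lemma \ref{lem:taylor} to $\tilde w$.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:mono}
For each $m\ge1$ there is $\theta_m\in(0,1/2)$ with the following property. For $\theta\le\theta_m$ there is $\eta=\eta(n,\lambda,m,\theta)>0$ such that, if $u$ solves \eqref{eqn:main} in $B_r(X)\subset B_4$, $r\le1$ and $\omega(r)\le\eta$, then the inequality
\begin{equation}\label{eqn:three}
\norm{u}_{X,\theta r}\ge\theta^{m+1/2}\norm{u}_{X,r}
\end{equation}
implies the same inequality with $\theta r$ in place of $r$.
\end{lemma}

\begin{proof}
Normalize $\norm{u}_{X,r}=1$, and let $P$ be given by Lemma \ref{lem:approx}. For $\eta$ small, that lemma and \eqref{eqn:three} give
\begin{align*}
\norm{u-P}_{X,\theta r}&\le C\theta^{m+1}\le C\theta^{1/2}\norm{u}_{X,\theta r},\\
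\norm{u-P}_{X,\theta^2r}&\le C\theta^{2m+2}\le C\theta^{m+3/2}\norm{u}_{X,\theta r}.
\end{align*}
By Lemma \ref{lem:norms}, $\norm{P}_{X,\theta^2r}\ge c\theta^m\norm{P}_{X,\theta r}$. Therefore
\[
\norm{u}_{X,\theta^2r}\ge\big(c\theta^m(1-C\theta^{1/2})-C\theta^{m+3/2}\big)\norm{u}_{X,\theta r}.
\]
The factor in parentheses is at least $\theta^{m+1/2}$ when $\theta$ is small.
\end{proof}

\begin{cor}\label{cor:finite}
Suppose that $u$ has finite order at $X_0$. Then there are $\Lambda'$ and $r'>0$ such that $0<\norm{u}_{X,2\rho}\le\Lambda'\norm{u}_{X,\rho}$ for all $X\in B_{r'}(X_0)$ and $\rho\le r'$. In particular, the set of points of finite order is open.
\end{cor}

\begin{proof}
Choose $m$ such that $r^{-m}\norm{u}_{X_0,r}$ is unbounded, and let $\theta=\theta_m$. Then \eqref{eqn:three} holds strictly at $X_0$ for arbitrarily small $r$, since otherwise $\norm{u}_{X_0,r}=O(r^{m+1/2})$. Fix such an $r$ with $\omega(r)\le\eta$. The strict inequality persists for $X$ near $X_0$. By Lemma \ref{lem:mono}, \eqref{eqn:three} holds at these points at all the scales $\theta^kr$. This implies the doubling inequality for $\rho\le r/2$, with a constant depending only on $n$, $m$ and $\theta$.
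\end{proof}

For the rest of this section and in the next, we assume the hypotheses of Theorem \ref{thm:main}. Constants may now depend on $n,\lambda,\omega,\Lambda$. By \eqref{eqn:doubling} and connectedness, $\norm{u}_{X,r}>0$ for all $X\in B_2$ and $r\le1$. Fix $M\ge2$ with $2^M\ge\Lambda$. Let $\theta$ be a negative power of $2$ which is smaller than $\theta_1,\dots,\theta_M$ and small enough for Lemma \ref{lem:sum} below. Let $k_0$ be large, and put $r_*=\theta^{k_0}$. For $X\in B_1$ write
\[
h_k=h_k(X)=\norm{u}_{X,\theta^k},\qquad\text{so that}\qquad h_{k+1}\ge\theta^Mh_k.
\]

\begin{defn}
Let $X\in B_1$, $k\ge k_0$ and $\theta^{k+1}<r\le\theta^k$. The \emph{frequency} $N(X,r)$ is the least integer $m\ge1$ such that $h_{k+1}\ge\theta^{m+1/2}h_k$.
\end{defn}

Thus $1\le N\le M$, and $N(X,r)$ is non-decreasing in $r$ by Lemma \ref{lem:mono}. If $N(X,\theta^k)\ge j\ge2$, then $h_{k+1}<\theta^{j-1/2}h_k$. Iterating this and using \eqref{eqn:doubling}, we obtain, for $\rho\le r\le r_*$ and $j\ge2$,
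\begin{equation}\label{eqn:growth}
N(X,\rho)\ge j\quad\Longrightarrow\quad\norm{u}_{X,\rho}\le C(\rho/r)^{j-1/2}\norm{u}_{X,r}.
\end{equation}

\subsection{Approximation with summable errors}
The next lemma is the only place where the Dini condition is used.

\begin{lemma}\label{lem:sum}
There is a summable sequence $(\varepsilon_k)_{k\ge k_0}$, depending only on $n,\lambda,\omega,\Lambda$, with the following property. For each $X\in B_1$ there are data $\ba_k\in\D_{\le M}$ such that the functions $P_k=P^X_{\ba_k}$ satisfy
\[
\norm{u-P_k}_{X,\theta^k}+\norm{P_{k+1}-P_k}_{X,\theta^k}\le\varepsilon_kh_k,\qquad k\ge k_0.
\]
\end{lemma}

\begin{proof}
Start with $P_{k_0}=0$. Given $P_k$, put $e_k=\norm{u-P_k}_{X,\theta^k}/h_k$ and $\omega_k=\omega(\theta^k)$. Let $f\in W^{1,2}_0(B_{\theta^k}(X))$ solve
\[
\divv(A\nabla f)=\divv((L_X-A)\nabla P_k).
\]
The energy estimate, \eqref{eqn:laminar} and the gradient bound in Lemma \ref{lem:norms} give
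\[
\norm{f}_{X,\theta^k}\le C\omega_k\norm{P_k}_{X,\theta^k}\le C\omega_k(1+e_k)h_k.
\]
The function $w=u-P_k-f$ solves \eqref{eqn:main} in $B_{\theta^k}(X)$. Let $Q$ be the polynomial solution which Lemma \ref{lem:approx} provides for $w$, with $m=M$, and put $P_{k+1}=P_k+Q$. If $k_0$ is large in terms of $\theta$, then
\begin{align*}
\norm{Q}_{X,\theta^k}&\le C\norm{w}_{X,\theta^k}\le C\big(e_k+\omega_k(1+e_k)\big)h_k,\\
\norm{u-P_{k+1}}_{X,\theta^{k+1}}&\le C\theta^{M+1}\norm{w}_{X,\theta^k}+\theta^{-n/2}\norm{f}_{X,\theta^k},
\end{align*}
where $C$ does not depend on $\theta$. Dividing by $h_{k+1}\ge\theta^Mh_k$, we get
\[
e_{k+1}\le C\theta e_k+C_\theta\omega_k(1+e_k).
\]
Choose $\theta$ with $C\theta\le1/4$, and then $k_0$ with $C_\theta\omega_{k_0}\le1/4$. Then $e_{k+1}\le e_k/2+C_\theta\omega_k$ and $e_k\le1$. Hence $e_k\le\bar e_k$, where $\bar e_{k_0}=1$ and $\bar e_{k+1}=\bar e_k/2+C_\theta\omega_k$. Since $\sum\omega_k<\infty$, the sequence $\varepsilon_k=C(\bar e_k+\omega_k)$ is summable.
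\end{proof}

\section{Frequency pinching, uniqueness of Cauchy data, and cone conditions}\label{sec:pinch}

We first show that, while the frequency stays constant, a single Cauchy datum describes $u$. The rescalings of $u$ may keep changing during this time, because the rescaled laminate does.

\begin{lemma}[Pinching fixes the datum]\label{lem:unique}
For each $\delta>0$ there are $R_\delta\ge1$ and $r_\delta\in(0,r_*/R_\delta]$ such that the following holds. Let $X\in B_1$ and $0\le\bar r\le r\le r_\delta$, with $r>0$. Suppose that $N(X,\rho)=m$ for $\bar r/R_\delta<\rho\le R_\delta r$. Then there is $\ba\in\D_m\setminus\{0\}$ such that
\begin{equation}\label{eqn:close}
\norm{u-P^X_\ba}_{X,\rho}\le\delta|\ba|\rho^m
\end{equation}
for every $\rho>0$ in $[\bar r,r]$.
\end{lemma}

\begin{proof}
Take $R_\delta=\theta^{-K-1}$, with $K$ to be chosen. Let $\mathcal I$ be the set of $k$ for which $(\theta^{k+1},\theta^k]$ meets $[\bar r,r]$, and let $k_1=\min\mathcal I$. Put $\bar\varepsilon=\sum_{k\ge k_1-K}\varepsilon_k$. For fixed $K$, this is as small as we like when $r_\delta$ is small.

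Let $\ba_{k,j}\in\D_j$ be the components of the data in Lemma \ref{lem:sum}. By that lemma and Lemma \ref{lem:norms}, for $k\ge k_1-K$,
\begin{equation}\label{eqn:coeff}
\sum_j\theta^{jk}|\ba_{k,j}|\simeq h_k,\qquad\theta^{jk}|\ba_{k+1,j}-\ba_{k,j}|\le C\varepsilon_kh_k.
\end{equation}
Fix $k\in\mathcal I$. We have $h_i\le C_Kh_k$ for $|i-k|\le K$, so
\[
\theta^{jk}|\ba_{k\pm K,j}-\ba_{k,j}|\le C_K\bar\varepsilon h_k.
\]
The frequency equals $m$ at the scales $\theta^i$ with $k-K\le i<k+K$. Hence $h_{k-K}\le\theta^{-K(m+1/2)}h_k$, and if $m\ge2$ also $h_{k+K}\le\theta^{K(m-1/2)}h_k$. By \eqref{eqn:coeff} we get
\begin{align*}
\theta^{jk}|\ba_{k-K,j}|&\le C\theta^{jK}h_{k-K}\le C\theta^{K/2}h_k&&\text{for }j>m,\\
\theta^{jk}|\ba_{k+K,j}|&\le C\theta^{-jK}h_{k+K}\le C\theta^{K/2}h_k&&\text{for }j<m.
\end{align*}
Altogether,
\[
\sum_{j\ne m}\theta^{jk}|\ba_{k,j}|\le\delta'h_k,\qquad\delta':=C\theta^{K/2}+C_K\bar\varepsilon.
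\]
When $\delta'$ is small, \eqref{eqn:coeff} now gives $h_k\simeq\theta^{mk}|\ba_{k,m}|$, and therefore
\[
|\ba_{k+1,m}-\ba_{k,m}|\le C\varepsilon_k|\ba_{k,m}|,\qquad k\in\mathcal I.
\]
So $\ba:=\ba_{k_1,m}$ is non-zero, and $|\ba_{k,m}-\ba|\le C\bar\varepsilon|\ba|$ for all $k\in\mathcal I$. It follows that
\[
\norm{u-P^X_\ba}_{X,\theta^k}\le C(\delta'+\bar\varepsilon)|\ba|\theta^{mk},\qquad k\in\mathcal I.
\]
Passing to intermediate radii costs a constant factor. We finish by choosing first $K$ large and then $r_\delta$ small.
\end{proof}

\begin{cor}\label{cor:crit}
If $X\in\crit(u)\cap B_1$, then $N(X,r)\ge2$ for all $r\le r_*$.
\end{cor}

\begin{proof}
Otherwise $N(X,\rho)=1$ for all small $\rho$. Apply Lemma \ref{lem:unique} with $\bar r=0$ and $\delta$ small. Together with Lemma \ref{lem:norms}, it gives $\norm{u}_{X,\rho}\ge c|\ba|\rho$ for all small $\rho$. This contradicts $X\in\crit(u)$.
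\end{proof}

Next we locate the points of high frequency by means of the model solution.

\begin{lemma}\label{lem:transfer}
For each $\kappa>0$ there are $\delta,\vartheta\in(0,1/2)$ such that the following holds. Suppose that \eqref{eqn:close} holds at some scale $\rho\le r_*$, with $\ba\in\D_m$ and $m\le M$. Let $Y\in B_1$ with $|Y-X|\le\rho/2$.
\begin{enumerate}[(a)]
\item If $2\le j\le m$ and $N(Y,\vartheta\rho)\ge j$, then $|\bb^X_{j-1}(Y)|\le\kappa|\ba|\rho^{m-j+1}$.
\item If $u(Y)=u(X)$, then $|P^X_\ba(Y)|\le\kappa|\ba|\rho^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $\rho=|\ba|=1$. Then $\norm{u}_{X,1}\le C$, and so $\norm{u}_{Y,1/2}\le C$. In case (a), \eqref{eqn:blower}, \eqref{eqn:close} and \eqref{eqn:growth} give
\[
c\,\vartheta^{j-1}|\bb^X_{j-1}(Y)|\le\norm{P^X_\ba}_{Y,\vartheta}\le C\vartheta^{j-1/2}+\delta\vartheta^{-n/2}.
\]
Choose $\vartheta$ small, and then $\delta$.

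For (b), the function $u-P^X_\ba$ has a bounded H\"older seminorm on $B_{3/4}(X)$, and its mean oscillation on $B_1(X)$ is at most $\delta$. So its oscillation on $\overline{B_{1/2}(X)}$ tends to $0$ with $\delta$, uniformly in all other quantities. Since $P^X_\ba(X)=0$, the claim follows.
\end{proof}

To treat both sets in Theorem \ref{thm:main} at once, put
\[
\mathcal S_1=Z(u)\cap B_1,\qquad\mathcal S_2=\crit(u)\cap B_1.
\]
By Corollary \ref{cor:crit}, $N\ge\ell$ on $\mathcal S_\ell$. The following is our substitute for \cite[Corollary 5.8]{EJS25}.

\begin{cor}\label{cor:alt}
There are constants $c_1\in(0,1)$, $R\ge4$ and $r_0\in(0,r_*/R]$, and finite families $\mathcal W_\ell$ of $\ell$-planes, $\ell=1,2$, such that the following holds. Let $X\in\mathcal S_\ell$ and $0\le\bar r<r\le r_0$. Suppose that $N(X,\rho)=m$ for $\bar r/R<\rho\le Rr$. Then at least one of the following is true.
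\begin{enumerate}[(a)]
\item There is $W\in\mathcal W_\ell$ such that
\[
\dist(Y-X,W)\ge c_1|Y-X|\qquad\text{for all }Y\in\mathcal S_\ell\text{ with }\bar r\le|Y-X|\le2r.
\]
\item We have $\ell=2$, and for every $\rho>0$ in $[\bar r,r]$ the set
\[
\{Y\in B_1\cap B_{2\rho}(X):N(Y,2\rho/R)\ge m\}
\]
can be covered by finitely many balls with radii $\rho_i\ge c_1\rho$ and $\sum\rho_i^{n-2}\le\rho^{n-2}/2$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\kappa=\min\{2^{-M-1}c_0,\ \kappa_0/2\}$, and let $\delta,\vartheta$ be given by Lemma \ref{lem:transfer}. Put $R=\max\{4R_\delta,1/\vartheta\}$ and $r_0=\min\{r_\delta/4,\ r_*/R\}$. Lemma \ref{lem:unique} gives a datum $\ba$ for which \eqref{eqn:close} holds at all positive scales in $[\bar r,4r]$.

Suppose that $\ell=2$ and $\ba$ is almost planar. Let $Y\ne X$ be as in (a). Apply Lemma \ref{lem:transfer}(a) with $j=2$ at the scale $2|Y-X|$. It gives $|\bb_1^X(Y)|<c_0|\ba||Y-X|^{m-1}$. By Proposition \ref{prop:cone}(a), there is a $2$-plane $W'$, depending only on $X$ and $\ba$, such that $\dist(Y-X,W')>c_0|Y-X|$.

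If $\ell=1$, we reach the same conclusion with a line $W'$, using part (b) of both results. In either case we replace $W'$ by a nearest element $W$ of a fixed finite $c_0/2$-net $\mathcal W_\ell$ in the Grassmannian. This proves (a) with $c_1\le c_0/2$.

Finally, suppose that $\ell=2$ and $\ba$ is not almost planar. Let $Y$ belong to the set in (b). Then $N(Y,4\vartheta\rho)\ge m$. Lemma \ref{lem:transfer}(a), with $j=m$ at the scale $4\rho$, gives $|\bb^X_{m-1}(Y)|\le2\kappa_0|\ba|\rho$. Rescale by $2\rho$, using \eqref{eqn:scale}, and apply Proposition \ref{prop:thin}. This proves (b) with $c_1\le\kappa_0$.
\end{proof}

We close the section with the geometric lemma which turns cones into packing estimates. It is a form of \cite[Lemma 5.10]{EJS25}, and the proof follows the same projection argument.

\begin{lemma}\label{lem:pack}
Let $W$ be an $\ell$-plane, let $c\in(0,1)$, and let $E$ be a non-empty subset of a ball of radius $r$. Suppose that each $X\in E$ has a radius $r_X\in[s,r]$, where $s\ge0$, such that
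\[
\dist(Y-X,W)\ge c|Y-X|\qquad\text{for all }Y\in E\text{ with }|Y-X|\ge r_X.
\]
Then $E\subset E_0\cup\bigcup_iB_{\rho_i}(Y_i)$, where:
\begin{enumerate}[(i)]
\item $E_0$ lies in a Lipschitz graph over $W^\perp$, and is empty if $s>0$;
\item $s/2\le\rho_i\le r$, and $r_X\ge\rho_i>0$ for all $X\in E\cap B_{\rho_i}(Y_i)$;
\item $\sum_i\rho_i^{n-\ell}\le C(n,c)\,r^{n-\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\phi(Y)=\inf_{X\in E}(r_X+|X-Y|)$ is $1$-Lipschitz, and $s\le\phi(X)\le r_X$ on $E$. Let $\pi$ be the orthogonal projection onto $W^\perp$. We claim that, for $Y,Y'\in E$,
\begin{equation}\label{eqn:proj}
|Y-Y'|\ge8c^{-1}\phi(Y)\quad\Longrightarrow\quad|\pi(Y-Y')|\ge\tfrac c4|Y-Y'|.
\end{equation}
Indeed, assume $Y\ne Y'$, and choose $X\in E$ with $r_X+|X-Y|\le\frac c4|Y-Y'|$. Then $|Y'-X|\ge\frac12|Y-Y'|\ge r_X$. So $|\pi(Y'-X)|\ge\frac c2|Y-Y'|$, and \eqref{eqn:proj} follows from the triangle inequality.

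Put $E_0=E\cap\{\phi=0\}$. Then \eqref{eqn:proj} gives (i). By Vitali's lemma there are points $Y_i\in E\setminus E_0$ such that, with $\phi_i=\phi(Y_i)$, the balls $B_{\phi_i/10}(Y_i)$ are disjoint and the balls $B_{\phi_i/2}(Y_i)$ cover $E\setminus E_0$. Take $\rho_i=\phi_i/2$. Since $\phi$ is $1$-Lipschitz, (ii) holds.

Let $D_i\subset W^\perp$ be the ball with center $\pi Y_i$ and radius $c\phi_i/100$. Suppose that $D_i$ meets $D_j$, where $i\ne j$ and $\phi_j\le\phi_i$. Then $|Y_i-Y_j|\ge\phi_i/10$, while
\[
|\pi(Y_i-Y_j)|<c\phi_i/50\le\tfrac c5|Y_i-Y_j|.
\]
By \eqref{eqn:proj} with $Y=Y_j$, we must have $|Y_i-Y_j|<8c^{-1}\phi_j$. In particular $\phi_i<80c^{-1}\phi_j$. So the indices of the balls meeting a given $D_j$ correspond to disjoint balls of $\R^n$, with radii comparable to $\phi_j$, within distance $C\phi_j$ of $Y_j$. There are at most $C(n,c)$ of them. Thus the $D_i$ have bounded overlap. They all lie in a ball of radius $2r$ in $W^\perp$, and (iii) follows.
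\end{proof}

\section{The main covering argument}\label{sec:covering}

We keep the hypotheses of Theorem \ref{thm:main} and the constants of Corollary \ref{cor:alt}. The goal is to split a set on which the frequency is at most $m$ into pieces on which it is at most $m-1$, while keeping control of the total $(n-\ell)$-dimensional size.

\begin{defn}
Given an integer $m$ and $s\ge0$, define for $X\in B_1$
\[
r_X':=R\,\sup\{\rho\le r_*:N(X,\rho)<m\},\qquad r_X:=\max\{s,r_X'\},
\]
where the supremum of the empty set is $0$.
\end{defn}

Thus $N(X,\rho)\ge m$ for $\rho>r_X/R$, and $N(X,\rho)\le m-1$ for $\rho<r_X'/R$.

\begin{lemma}\label{lem:cov}
Let $\ell\in\{1,2\}$, $\ell\le m\le M$, $0<r\le r_0$ and $0\le s\le r$. Let $E\subset\mathcal S_\ell$ lie in a ball of radius $r$, and suppose that $N(X,Rr)\le m$ for all $X\in E$. Then $E=E_0\cup\bigcup_{i\ge1}E_i$, where:
\begin{enumerate}[(i)]
\item $E_0$ is empty if $s>0$, and in general it lies in the union of an $\HD^{n-\ell}$-null set and finitely many $(n-\ell)$-dimensional Lipschitz graphs;
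\item for $i\ge1$, the set $E_i$ lies in a ball of radius $\rho_i\in[cs,r]$, and $r_X\ge\rho_i>0$ for all $X\in E_i$;
\item $\sum_i\rho_i^{n-\ell}\le Cr^{n-\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points with $r_X\ge r$ form one piece, with radius $r$. Every other $X\in E$ satisfies the hypotheses of Corollary \ref{cor:alt} with $\bar r=r_X$. We sort these points according to the alternative that holds.

\medskip
\textbf{Step one: points with a cone.} For $W\in\mathcal W_\ell$, let $E^W$ be the set of points for which alternative (a) holds with the plane $W$. Lemma \ref{lem:pack} applies to each non-empty $E^W$ and gives a decomposition with properties (i)--(iii). The number of planes is bounded.

\medskip
\textbf{Step two: the remaining points.} Let $E'$ be the set of points that are left. If it is not empty, then $\ell=2$ and alternative (b) holds at each of its points. We build a tree of balls, each of which carries a subset of $E'$. The root is the given ball of radius $r$, and it carries $E'$.

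Consider a ball of the tree, with radius $\rho$. The points $Y$ that it carries and that satisfy $r_Y>\rho$ form one of the pieces $E_i$, with $\rho_i=\rho$. If it carries any other point, choose one and call it $X$. Then $s\le r_X\le\rho\le r$. Every carried point $Y$ with $r_Y\le\rho$ lies in $B_{2\rho}(X)$ and satisfies $N(Y,2\rho/R)\ge m$. So alternative (b) at $X$ covers all these points by finitely many balls. We take these as the children, and each carries the points it covers.

The children have radii at least $c_1\rho\ge c_1s$. The sum of the $(n-2)$-th powers of their radii is at most $\rho^{n-2}/2$. Hence the corresponding sum over the $g$-th generation is at most $2^{-g}r^{n-2}$, and the sum over the whole tree is at most $2r^{n-2}$. A point which belongs to no piece is covered by every generation and has $r_Y=0$. Such points form an $\HD^{n-2}$-null set, which is empty if $s>0$. We add them to $E_0$.
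\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\ell\in\{1,2\}$ and $0<s\le r_0$; larger values of $s$ are trivial. Let $\#_s(E)$ be the least number of balls of radius $s$ needed to cover $E$. We prove the following by induction on $m$. If $s\le r\le r_0$, if $E\subset\mathcal S_\ell$ lies in a ball of radius $r$, and if $N(X,Rr)\le m$ on $E$, then
\begin{equation}\label{eqn:induct}
\#_s(E)\le C_m(r/s)^{n-\ell}.
\end{equation}

For $m=\ell-1$ the set $E$ is empty. Let $m\ge\ell$, and apply Lemma \ref{lem:cov}. If $\rho_i\le2R^2s$, then
\[
\#_s(E_i)\le C\le C(\rho_i/s)^{n-\ell},
\]
because $\rho_i\ge cs$. If $\rho_i>2R^2s$, then $r_X'=r_X\ge\rho_i$ on $E_i$. With $\rho'=\rho_i/(2R^2)\ge s$, we therefore have $N(X,R\rho')\le m-1$ on $E_i$. Cover $E_i$ by boundedly many balls of radius $\rho'$, and apply the induction hypothesis in each. This gives
\[
\#_s(E_i)\le CC_{m-1}(\rho_i/s)^{n-\ell}.
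\]
Summing over $i$ proves \eqref{eqn:induct} with $C_m=C(1+C_{m-1})$.

Now cover $B_1$ by boundedly many balls of radius $r_0$, and take $m=M$. We get $\#_s(\mathcal S_\ell)\le Cs^{\ell-n}$, which implies both the volume bounds and the Hausdorff measure bounds.

For rectifiability, note that $N(X,\rho)$ is integer-valued and monotone, so it is constant for small $\rho$. Hence $\mathcal S_2$ is a countable union of sets $E$ of the following kind: $E$ lies in a ball of some radius $r\le r_0$, and $N(X,\rho)$ equals a fixed $m$ for all $X\in E$ and $\rho\le Rr$. Apply Lemma \ref{lem:cov} to such a set with $s=0$. Since $r_X=0$ on $E$, we have $E=E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Part (a) follows from Corollary \ref{cor:finite} and a rescaling of Theorem \ref{thm:main}.

For (b), a laminate is $\omega$-laminar with $\omega=0$. So it suffices to prove \eqref{eqn:doubling} with a constant depending only on $n,\lambda,\Lambda$. Suppose that this fails. After rotating, we find $L_i\in\Lam$, solutions $u_i$ with mean zero on $B_4$ and
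\[
\norm{u_i}_{0,4}=1,\qquad\norm{u_i}_{0,1}\ge\Lambda^{-1},
\]
and points $X_i\in B_2$ at which the doubling constants of $u_i$ tend to infinity. Pass to a subsequence along which $L_i\to L$ and $X_i\to X_0$. By Lemma \ref{lem:reg}, we may also assume that the $u_i$, their fluxes, and the $x$-derivatives of both converge locally uniformly. The limit $u$ solves \eqref{eqn:system} for $L$ and is not constant. By Lemma \ref{lem:ucp}, it has finite order at $X_0$.

As in the proof of Corollary \ref{cor:finite}, \eqref{eqn:three} holds strictly for $u$ at $X_0$, for some $m$, $\theta=\theta_m$ and $r\le1$. It then holds for $u_i$ at $X_i$ when $i$ is large. Lemma \ref{lem:mono} bounds the doubling constants at all radii below $r/2$. At radii in $[r/2,1]$ they are bounded because $\norm{u_i}_{X_i,r/2}\to\norm{u}_{X_0,r/2}>0$. This is a contradiction.

For (c), the matrix $A$ is locally laminar, by the last example of Section \ref{sec:examples}. The set of points of finite order is open by Corollary \ref{cor:finite}. By Lemma \ref{lem:interface}, $u$ is constant near every other point, so the complement is open too. Since $u$ is not constant, it has finite order everywhere, and (a) applies.
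\end{proof}

\appendix

\section{Regularity and unique continuation for laminates}\label{app:reg}

The first lemma is well known; compare \cite{CKV86,LN03}. We write $Q=\{|x|<1/2,\ |t|<1/2\}$, and note that $Q\subset B_{3/4}$.

\begin{lemma}\label{lem:reg}
Let $L\in\Lam$, let $\divv(L\nabla w)=0$ in $B_1$, and let $v$ be the flux of $w$. Then $U=(\nabla_xw,v)$ and all its $x$-derivatives are Lipschitz in $Q$, and
\[
\sup_Q|\nabla_x^jU|\le C^{j+1}j!\,\norm{w}_{0,1},\qquad j\ge0,
\]
where $C=C(n,\lambda)$.
\end{lemma}

\begin{proof}
Normalize $\norm{w}_{0,1}=1$. Difference quotients show that all $x$-derivatives of $w$ are solutions. Apply Caccioppoli's inequality on $j+1$ nested balls, with gaps comparable to $1/(j+1)$. This gives
\[
\norm{\nabla\nabla_x^jw}_{L^2(B_{3/4})}\le C^{j+1}j!,
\]
and hence the same bound for $\nabla_x^jU$. By \eqref{eqn:system}, $U$ solves a first order system
\begin{equation}\label{eqn:first}
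\partial_tU=\sum_{i<n}B_i(t)\,\partial_iU
\end{equation}
with bounded matrices $B_i$. So $\partial_t\nabla_x^jU$ satisfies an $L^2$ bound of the same form. The embedding $H^1_t(H^n_x)\subset C^0$ on $Q$ gives the stated estimate, after enlarging $C$. Lipschitz continuity then follows from \eqref{eqn:first}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
We may assume that $w(0)=0$ and $\norm{w}_{0,1}=1$. Let $\ba$ consist of the Taylor polynomials at $0$ of $w(\cdot,0)$ and $v(\cdot,0)$, of degrees $M$ and $M-1$. By Lemma \ref{lem:reg}, $|\ba|\le C$. Replace $w$ by $w-P_\ba$, and put
\[
F_0=|w|,\qquad F_j=|\nabla_x^jw|+|\nabla_x^{j-1}v|\quad(j\ge1).
\]
We claim that $F_j(X)\le C|X|^{M+1-j}$ in $Q$ for $0\le j\le M+1$. For $j=M+1$ this is Lemma \ref{lem:reg}. On $\{t=0\}$ it holds for every $j$, by Taylor's theorem. By \eqref{eqn:system}, $|\partial_tF_j|\le CF_{j+1}$. So the claim follows by downward induction on $j$.

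The case $j=0$ gives the lemma for $r\le1/2$. For $r\ge1/2$ it follows from $|\ba|\le C$.
\end{proof}

\begin{lemma}\label{lem:ucp}
Let $L\in\Lam$. A non-constant solution of $\divv(L\nabla w)=0$ in a connected open set has finite order at every point.
\end{lemma}

\begin{proof}
Suppose that $w$ does not have finite order at some point, and rescale so that this point is $0$ and $w$ is a solution in $B_1$. By Lemmas \ref{lem:norms} and \ref{lem:taylor}, the datum $\ba$ constructed above vanishes for every $M$. The function $U(\cdot,0)$ is analytic by Lemma \ref{lem:reg}, so it vanishes for $|x|<1/2$. Integrating \eqref{eqn:first} $j$ times, we get
\[
|U(x,t)|\le\frac{(C|t|)^j}{j!}\sup_Q|\nabla_x^jU|\le C'(C'|t|)^j\norm{w}_{0,1}.
\]
For small $t$ this tends to $0$ as $j\to\infty$. Hence $w$ is constant near $0$.

The set of points where the order is not finite is therefore open. Its complement is open by Corollary \ref{cor:finite}. Connectedness finishes the proof.
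\end{proof}

\section{Unique continuation across a scalar interface}\label{app:interface}

Strong unique continuation for transmission problems of this type has been proved by Carleman estimates in \cite{DFV25}. We give a short proof of what we need. It is the computation of Garofalo and Lin \cite{GL86}, with the weights of \cite{Kuk00} and a vector field tangent to the interface.

\begin{lemma}\label{lem:interface}
In the setting of Theorem \ref{thm:uncond}(c), at each point either $u$ has finite order or $u$ is locally constant.
\end{lemma}

\begin{proof}
Let the point be $0$, and assume that $u(0)=0$. Denote the interface by $\Gamma$. If $0\in\Gamma$, let $d\in C^3$ be the signed distance to $\Gamma$, and put
\[
\varphi(Y)=\tfrac12|Y|^2-d\,(Y\cdot\nabla d-d).
\]
If $0\notin\Gamma$, put $\varphi=|Y|^2/2$. In both cases $\nabla^2\varphi=I+O(|Y|)$ near $0$, and $\nabla\varphi$ is tangent to $\Gamma$ there. It follows that $\mu=|\nabla\varphi|^2/(2\varphi)$ is Lipschitz, with $\mu(0)=1$. The vector field $F=\nabla\varphi/\mu$ is tangent to $\Gamma$ and satisfies $DF=I+O(|Y|)$.

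For small $r$, let $\psi=(r^2-2\varphi)_+$ near $0$, so that $r\partial_r\psi+F\cdot\nabla\psi=2\psi$ on $\{\psi>0\}$. Define
\[
H=\int\sigma\mu u^2\psi^2,\qquad D=\int\sigma|\nabla u|^2\psi^3,\qquad J=\int\sigma\mu(F\cdot\nabla u)^2\psi^2.
\]
Testing the equation with $u\psi^3$ gives $D=6\int\sigma\mu u(F\cdot\nabla u)\psi^2$, and so $D^2\le36HJ$.

Because $F$ is tangent to $\Gamma$, the jump of $\sigma$ does not contribute to $\divv(\sigma\mu F)$, which equals $\sigma\mu(n+O(|Y|))$. Integration by parts therefore gives
\[
rH'=(n+4+O(r))H+D/3.
\]
The flow of $\psi^3F$ preserves the two sides of $\Gamma$, and $u$ minimizes $\int\sigma|\nabla u|^2$ locally. The first variation along this flow gives
\[
(2-n+O(r))D-12J-\int\sigma|\nabla u|^2\,F\cdot\nabla(\psi^3)=0.
\]
Since $r\partial_r(\psi^3)=6\psi^3-F\cdot\nabla(\psi^3)$, this says that
\[
rD'=(n+4+O(r))D+12J.
\]

These identities and $D^2\le36HJ$ show that $e^{Cr}D/H$ is non-decreasing wherever $H>0$. If $u$ is not constant near $0$, then $H>0$ for all small $r$, and $D/H$ is bounded as $r\to0$. Hence $H(r)\ge cr^{C'}$ for some $c,C'>0$. Finally, $u(0)=0$ and local boundedness give $\sup_{B_r}|u|\le C\norm{u}_{0,2r}$. So $u$ has finite order at $0$.
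\end{proof}

\end{document}
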